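\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathop{{}\mathbb{E}}}

\title{Deterministic Tree Embeddings with Copies\\ from a Single Vertex Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Copy tree embeddings replace a distribution over trees by one tree in which a vertex may appear several times. Haeupler, Hershkowitz and Zuzic showed how to deterministically compute such a tree with $O(\log n)$ copies of each vertex so that every subgraph keeps its connectivity and its cost grows by a factor of $O(\log^2 n)$.

We give a short, self-contained proof of this theorem, which also improves the cost factor to $O(\log n)$. We fix the permutation in the embedding of Fakcharoenphol, Rao and Talwar by a greedy rule and vary only the radius. Each vertex then has just $O(\log n)$ possible sequences of cluster centers, and these sequences serve as its copies.
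\end{abstract}

\section{Introduction}

Many network design problems are much easier on trees than on general graphs. The embedding of Fakcharoenphol, Rao and Talwar \cite{frt} (``FRT''), which built on work of Bartal \cite{bartal96}, transfers algorithms from trees to graphs by sampling a tree that stretches each distance by $O(\log n)$ in expectation. An expected guarantee is of little use against an adaptive adversary, who can learn the sampled tree and then request the pairs that it stretches badly.

Haeupler, Hershkowitz and Zuzic \cite{hhz} addressed this with the \emph{copy tree embedding}, a single tree on copies of the vertices which is good for all subgraphs at once. Their main theorem achieves $O(\log n)$ copies per vertex and cost factor $O(\log^2 n)$. Its proof derandomizes a node-weighted padding property of FRT and runs the result inside a multiplicative weights loop. It then turns the resulting $O(\log n)$ decompositions into partial tree embeddings and projects subgraphs onto them along Euler tours. A second construction of theirs has cost factor $O(\log n)$ but needs $O(n\log n)$ copies per vertex. They asked whether a logarithmic cost factor is possible with few copies.

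\subsection{Our Contributions}

We prove their main theorem without padding, partial embeddings, multiplicative weights or Euler tours. The proof attains the better parameter of each of their two constructions, and so answers their question with $O(\log n)$ copies.

We first recall the definition. A rooted weighted tree is \emph{well-separated} if each edge weighs at most half as much as its parent edge, whenever it has one.

\begin{definition}[Copy Tree Embedding \cite{hhz}]\label{dfn:cte}
Let $G=(V,E,w)$ be a weighted graph with root $r$. Consider a weighted tree $T=(V',E',w')$ with root $r'$, a partition of $V'$ into nonempty sets $\phi(v)$ for $v \in V$ (the \emph{copies} of $v$), and maps $\pi_{G\to T}:2^E\to 2^{E'}$ and $\pi_{T\to G}:2^{E'}\to 2^E$, the latter monotone under inclusion. These form an \emph{$\alpha$-approximate copy tree embedding with copy number $\chi$} if the following hold for all $F\subseteq E$ and $F'\subseteq E'$.
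\begin{enumerate}
\item \textbf{Connectivity Preservation:} If $F$ connects $u$ to $v$, then $\pi_{G\to T}(F)$ connects some copy of $u$ to some copy of $v$. If $F'$ connects a copy of $u$ to a copy of $v$, then $\pi_{T\to G}(F')$ connects $u$ to $v$.
\item \textbf{Cost Preservation:} $w'(\pi_{G\to T}(F))\le\alpha\cdot w(F)$ and $w(\pi_{T\to G}(F'))\le w'(F')$.\footnote{The definition in the arXiv version of \cite{hhz} prints these two inequalities with the weights on opposite sides. We state them in the form that is proved and used throughout that paper.}
\item \textbf{Copy Number:} $\phi(r)=\{r'\}$, and no vertex has more than $\chi$ copies.
\end{enumerate}
The embedding is \emph{well-separated} if $T$ is, and \emph{efficient} if $T$, $\phi$ and $\pi_{T\to G}$ can be computed in deterministic polynomial time.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be a weighted graph on $n$ vertices with root $r$, and let $\chi=2\log_2 n+1$. An efficient and well-separated $64\chi$-approximate copy tree embedding of $G$ with copy number $\chi$ can be computed in deterministic polynomial time.
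\end{theorem}

\textbf{Construction: One Ordering, All Radii (Section~\ref{sec:construction}).}
FRT makes two random choices, an ordering of the vertices and a scale $\beta$. At level $i$ it sends $v$ to the earliest vertex within distance $2^i\beta$. Once the ordering is fixed, the vertices to which $v$ can be sent form its \emph{least-element list}. Our observation is that the length of these lists controls both parameters of the embedding.
\begin{itemize}
\item As $\beta$ varies, each member of the list of $v$ changes the sequence of centers of $v$ at most once. We create one copy of $v$ for each sequence that occurs.
\item Each member of the list of $u$ or $v$ separates $u$ from $v$ only for radii in an interval of length $d(u,v)$. Averaging over $\beta$ alone therefore bounds the cost.
\end{itemize}
It remains to find an ordering in which all lists have length $O(\log n)$, and a greedy rule does this.

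\section{Additional Related Work}

\subsection{Least-Element Lists and FRT}

Cohen \cite{cohen} introduced least-element lists, which are well known to have logarithmic length under a random ordering. Clustering by a random ordering and a random radius goes back to C\u{a}linescu, Karloff and Rabani \cite{ckr}. Khan et al.\ \cite{khan} observed that the lists encode the FRT tree. This view, in which a vertex is described by its sequence of centers, underlies several fast implementations \cite{bgt,bgs,fl}.

We borrow this description. Our cost bound is the interval argument of \cite{frt}, except that we count list members where they sum probabilities. Our tree is the trie of the sequences, with internal nodes contracted into leaves in the manner of Konjevod, Ravi and Salman \cite{krs}. Our greedy rule is an instance of the method of conditional expectations with an exponential potential \cite{raghavan}. The step we have not seen before is to fix one ordering and let the trees for all $\beta$ share their common sequences.

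\subsection{Other Embeddings with Copies}

Bartal and Mendel \cite{bm} introduced embeddings with copies that preserve the lengths of paths. They noted that one can be obtained by joining the $O(n\log n)$ trees of Charikar et al.\ \cite{ccggp} at a root, which is also the idea of the second construction in \cite{hhz}. As in those works, we serve each subgraph by the random outcome that is cheapest for it.

Bartal \cite{bartal21} obtained path distortion $O(\log n/\epsilon)$ with $n^{1+\epsilon}$ copies in total. The clan embeddings of Filtser and Le \cite{clan} and the subgraph-preserving embeddings of Filtser \cite{filtser} bound the expected or the total number of copies. None of these results gives a logarithmic bound on the copies of every vertex, and Filtser points out this difference for his embedding. The only earlier proof we know of that does so is the one in \cite{hhz}, which builds on the padded decompositions of Gupta, Hajiaghayi and R\"acke \cite{ghr}.

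\section{Graph Notation and Assumptions}

The graph $G$ is connected and has $n\ge2$ vertices. As in \cite{hhz}, its weights are scaled to be at least $1$. We write $d$ for its shortest path metric, $D$ for its diameter and $B(v,\rho)=\{x:d(v,x)\le\rho\}$ for a closed ball. Distances in a tree $T$ are denoted by $d_T$. Our running times are polynomial in $n$ and $\log D$, and hence in the input length. We make no assumption on the aspect ratio.

\section{Copy Tree Embedding Construction}\label{sec:construction}

This section proves Theorem~\ref{thm:main} and relies on no outside results. In Section~\ref{sec:reduction} we build an embedding from any ordering with short least-element lists. In Section~\ref{sec:ordering} we compute such an ordering.

\subsection{From Short Orderings to Copy Tree Embeddings}\label{sec:reduction}

\begin{definition}[Centers and Lists]
Fix an ordering of $V$. The \emph{center} $c(v,\rho)$ is the earliest vertex in $B(v,\rho)$. The \emph{least-element list} of $v$ is $L(v)=\{c(v,\rho):\rho\ge0\}$. The ordering is \emph{$\chi$-short} if it starts with $r$ and $|L(v)|\le\chi$ for every $v$.
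\end{definition}

Equivalently, $x\in L(v)$ exactly when $x$ is strictly closer to $v$ than every vertex that precedes $x$. Our goal in this subsection is the following lemma.

\begin{lemma}\label{lem:reduction}
Given a $\chi$-short ordering, an efficient and well-separated $64\chi$-approximate copy tree embedding with copy number $\chi$ can be computed in deterministic polynomial time.
\end{lemma}

\subsubsection{From Short Orderings to Copies}

Fix a $\chi$-short ordering and let $h=\lceil\log_2 D\rceil+1$. For $\beta\in[\frac12,1)$, the \emph{address} of $v$ at scale $\beta$ is the sequence
\[
a^\beta(v):=\big(c(v,\beta),\ c(v,2\beta),\ \ldots,\ c(v,2^h\beta)\big),
\]
whose entries we index by $0,\ldots,h$. Entry $0$ is $v$ because $\beta<1$, and entry $h$ is $r$ because $2^h\beta\ge D$. The copies of $v$ are its distinct addresses:
\[
\phi(v):=\{a^\beta(v):\beta\in[\tfrac12,1)\},\qquad V':=\bigcup_{v\in V}\phi(v).
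\]
An address $a$ is a copy of $a_0$ and of no other vertex, so the sets $\phi(v)$ partition $V'$.

\begin{lemma}\label{lem:copies}
For every $v$ we have $|\phi(v)|\le|L(v)|$, and $\phi(v)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
As $\rho$ grows, $c(v,\rho)$ changes only at the radii $d(v,x)$ with $x\in L(v)\setminus\{v\}$. Each such radius has the form $2^i\beta$, with $i$ an integer, for only one $\beta\in[\frac12,1)$. These values of $\beta$ cut $[\frac12,1)$ into at most $|L(v)|$ half-open intervals, and $a^\beta(v)$ is constant on each of them. Evaluating it at their left endpoints lists $\phi(v)$.
\end{proof}

For distinct $a,b\in V'$ let $\delta(a,b):=2^{i+2}$, where $i$ is the largest index with $a_i\ne b_i$. Let $\delta(a,a):=0$. The next lemma compares $\delta$ with $d$.

\begin{lemma}\label{lem:delta}
Let $\beta$ be uniform in $[\frac12,1)$. For all $a,b\in V'$ and all $u,v\in V$,
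\[
d(a_0,b_0)\le\delta(a,b)\qquad\text{and}\qquad \E_\beta\big[\delta(a^\beta(u),a^\beta(v))\big]\le16\chi\cdot d(u,v).
\]
\end{lemma}
\begin{proof}
Suppose $\delta(a,b)=2^{i+2}$. All addresses end in $r$, so $i<h$ and $a_{i+1}=b_{i+1}$. Whichever scales produced $a$ and $b$, this vertex is within $2^{i+1}$ of both $a_0$ and $b_0$. The first inequality follows.

For the second, let $R=\{\rho\ge0:c(u,\rho)\ne c(v,\rho)\}$. Take $\rho\in R$ and let $x$ be the earlier of the two centers, say $x=c(u,\rho)\in L(u)$. Since $x$ precedes $c(v,\rho)$, it lies outside $B(v,\rho)$. Hence
\[
d(u,x)\le\rho<d(v,x)\le d(u,x)+d(u,v).
\]
The case $x=c(v,\rho)$ is symmetric. Thus $R$ is covered by $|L(u)|+|L(v)|\le2\chi$ intervals of length $d(u,v)$. Write $\lambda$ for Lebesgue measure. The radius $2^i\beta$ is uniform in $[2^{i-1},2^i)$, so
\[
\E_\beta\big[\delta(a^\beta(u),a^\beta(v))\big]\le\sum_{i=0}^h2^{i+2}\Pr[2^i\beta\in R]
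=8\sum_{i=0}^h\lambda\big(R\cap[2^{i-1},2^i)\big)\le8\lambda(R)\le16\chi\cdot d(u,v).\qedhere
\]
\end{proof}

\subsubsection{From Copies to a Tree}

We now arrange the addresses in a tree that has no other nodes.

\begin{lemma}\label{lem:tree}
Given $s\in A\subseteq V'$, one can compute in polynomial time a well-separated tree $T$ with vertex set $A$ and root $s$ such that each edge $\{a,b\}$ has weight $\delta(a,b)$, and $d_T(a,b)\le4\delta(a,b)$ for all $a,b\in A$.
\end{lemma}
\begin{proof}
We induct on $|A|$, the case $|A|=1$ being trivial. Let $i$ be the largest index at which the members of $A$ do not all agree, and let $\Delta=2^{i+2}$. Group the members of $A$ by entry $i$. There are at least two groups, and $\delta$ equals $\Delta$ between groups and is at most $\Delta/2$ within a group.

Recursively build a tree on each group, rooted at $s$ for the group containing $s$ and arbitrarily for the others. Join each of the other roots to $s$ by an edge of weight $\Delta$. The recursion makes fewer than $2|A|$ calls in total.

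The new edges have no parent edge and the old edges weigh at most $\Delta/2$, so $T$ is well-separated. In particular, every vertex is within $\Delta+\Delta/2+\cdots\le2\Delta$ of $s$. This gives $d_T(a,b)\le4\Delta=4\delta(a,b)$ for $a,b$ in different groups. Pairs in the same group are covered by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
By Lemma~\ref{lem:copies} the set $V'$ is computable in polynomial time and every vertex has at most $\chi$ copies. Since $r$ comes first in the ordering, $L(r)=\{r\}$, and so $r$ has a single copy $r'$. Let $T=(V',E',w')$ be the tree of Lemma~\ref{lem:tree} for $A=V'$ and $s=r'$.

\textbf{From $T$ to $G$.} For each edge $\{a,b\}\in E'$ fix a shortest path in $G$ between $a_0$ and $b_0$, which is empty if $a_0=b_0$. Let $\pi_{T\to G}(F')$ be the union of the paths of the edges in $F'$. This map is monotone and computable in polynomial time. It turns a path of $F'$ from a copy of $u$ to a copy of $v$ into a walk from $u$ to $v$, so it preserves connectivity. By Lemma~\ref{lem:delta},
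\[
w(\pi_{T\to G}(F'))\le\sum_{\{a,b\}\in F'}d(a_0,b_0)\le\sum_{\{a,b\}\in F'}\delta(a,b)=w'(F').
\]

\textbf{From $G$ to $T$.} For $F\subseteq E$ let $F^\beta$ be the union, over all edges $\{u,v\}\in F$, of the path in $T$ between $a^\beta(u)$ and $a^\beta(v)$. For every $\beta$, if $F$ connects $x$ to $y$ then concatenating these paths shows that $F^\beta$ connects $a^\beta(x)$ to $a^\beta(y)$. By Lemmas~\ref{lem:tree} and~\ref{lem:delta},
\[
\E_\beta\big[w'(F^\beta)\big]\le\sum_{\{u,v\}\in F}4\E_\beta\big[\delta(a^\beta(u),a^\beta(v))\big]\le64\chi\sum_{\{u,v\}\in F}d(u,v)\le64\chi\cdot w(F).
\]
Let $\pi_{G\to T}(F)$ be the cheapest of the finitely many sets $F^\beta$. It preserves connectivity and costs at most $64\chi\cdot w(F)$.
\end{proof}

\subsection{Deterministically Constructing a Short Ordering}\label{sec:ordering}

We build the ordering from left to right. If all distances from $v$ are distinct, then a random ordering has $\E[2^{|L(v)|}]=\prod_{j=1}^n(1+\frac1j)=n+1$. This identity suggests the potential used below.

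\begin{lemma}\label{lem:ordering}
A $(2\log_2n+1)$-short ordering can be computed in deterministic polynomial time.
\end{lemma}
\begin{proof}
Given a nonempty prefix of the ordering, let $\ell_v$ be the number of its vertices that belong to $L(v)$. This number depends only on the prefix. Let $N_v$ be the set of vertices that are strictly closer to $v$ than every vertex of the prefix, and let $m_v=|N_v|$. Note that $N_v$ contains only unused vertices. Define
\[
\Phi:=\sum_{v\in V}2^{\ell_v}(m_v+1).
\]
We start with the prefix $(r)$, for which $\ell_v=1$ and $m_v\le n-1$, so that $\Phi\le2n^2$. We then repeatedly append the unused vertex that minimizes the new value of $\Phi$. This takes polynomial time.

We claim that $\Phi$ never increases. Fix $v$ and consider appending an unused vertex $x$. If $x\notin N_v$, then $\ell_v$ and $N_v$ do not change. Otherwise, sort $N_v$ by distance from $v$, breaking ties arbitrarily, and let $x$ be its $j$th member. Then $\ell_v$ grows by one and at most $j-1$ vertices remain in $N_v$, so the term of $v$ becomes at most $2^{\ell_v+1}j$. The average of this bound over $j=1,\ldots,m_v$ is $2^{\ell_v}(m_v+1)$, the current term of $v$. Hence a uniformly random unused $x$ increases no term in expectation, and the best $x$ does not increase $\Phi$.

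When the ordering is complete, every $v$ satisfies $2^{|L(v)|}\le\Phi\le2n^2$.
\end{proof}

Theorem~\ref{thm:main} follows by applying Lemma~\ref{lem:reduction} to the ordering of Lemma~\ref{lem:ordering}.

\section{Conclusion and Future Work}

One ordering with short least-element lists is enough for a copy tree embedding in which both the cost factor and the copy number are logarithmic. The construction also recovers the support bound of \cite{ccggp}. By the proof of Lemma~\ref{lem:copies}, the random map $v\mapsto a^\beta(v)$ has only $O(n\log n)$ outcomes. By Lemmas~\ref{lem:delta} and~\ref{lem:tree}, it embeds $G$ into $T$ without contraction and with expected stretch $O(\log n)$.

Two questions remain. First, \cite{hhz} remark, outside their theorem, that their first construction has some further properties, such as a monotone $\pi_{G\to T}$. We do not claim these for our embedding, and it would be interesting to obtain them with cost factor $O(\log n)$. Second, we do not address their question of whether a constant number of copies can suffice.

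\end{document}
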